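\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, times, enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cplx}{{\mathbb C}}
\newcommand{\gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\I}{{\mathbf I}}
\newcommand{\pf}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\qf}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf Lifting cohomological invariants to Witt invariants \\ and the Pardon spectral sequence}}
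\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Milnor conjecture, a mod $2$ Galois cohomology class of degree $n$ comes from a quadratic form in $I^n$. We ask whether the form can be chosen naturally when the class is a cohomological invariant of an algebraic group. In general it cannot, and no bounded number of obstructions decides the matter: for all $n \geq 2$ and $r \geq 1$, some finite $2$-group has an invariant of degree $n$ that lifts to $I^n/I^{n+r}$ but not to $I^n/I^{n+r+1}$. The same happens for unramified classes on smooth projective complex varieties, so the Pardon spectral sequence has non-zero differentials of every length. For simple complex groups, we determine exactly which invariants of degree $2$ lift.
\end{abstract}

\section{Introduction}
Let $G$ be a smooth linear algebraic group over a field $k$ whose characteristic is not $2$. A {\em cohomological invariant} of $G$ of degree $n$ assigns to each $G$-torsor over an extension $F/k$ a class in $H^n(F,\Z/2)$, compatibly with field extensions. A {\em Witt invariant} is defined in the same way, with values in the Witt ring $W(F)$ \cite{GMS}. The two notions are related by the isomorphisms $e_n: I^n(F)/I^{n+1}(F) \to H^n(F,\Z/2)$ of \cite{Voevodsky,OVV}, where $I(F) \subset W(F)$ is the fundamental ideal.

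Many cohomological invariants are constructed by attaching a quadratic form in $I^n$ to a torsor and applying $e_n$. Serre's computations show that every invariant of $O_n$, $S_n$ or $G_2$ arises in this way \cite{GMS}. Garrel proved the corresponding statement for invariants of the functors $I^n$ \cite{GarrelWitt}, and used liftings of this kind to construct invariants of quaternionic anti-hermitian forms \cite{GarrelEven}. This paper is concerned with the general lifting problem: does every cohomological invariant come from a Witt invariant, and if not, how many obstructions are there?

To make the second half of the question precise, consider the tower
\[
\Inv(G,I^n) \longrightarrow \cdots \longrightarrow \Inv(G,I^n/I^{n+2}) \longrightarrow \Inv(G,I^n/I^{n+1}) = \Inv^n(G,\Z/2).
\]
Say that a cohomological invariant has {\em height} $r$ if it lifts to $I^n/I^{n+r}$ but not to $I^n/I^{n+r+1}$. The same definition applies to an unramified cohomology class on a smooth variety. There, height $r$ means that the class supports a non-zero differential $d_r$ in the spectral sequence of Pardon (see \cite{TotaroWitt}).

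For varieties, lifting has long been known to fail. Parimala and Sridharan found counterexamples on $p$-adic curves \cite{PS}, and Totaro found a Brauer class on a smooth complex variety that is not the Clifford invariant of a quadratic bundle \cite{TotaroWitt}; see \cite{Auel} for a survey. These arguments concern the first obstruction. We know of no earlier example, for a group or for a complex variety, of a class that passes the first test and fails a later one. Invariants of degree at most $1$ always lift. Our main result says that in all other degrees, every height occurs.

\begin{thmintro}[See Theorem~\ref{thm:groups}]
\label{thmintro:groups}
Suppose $-1$ is a square in $k$. For all $n \geq 2$ and $r \geq 1$, there is a finite $2$-group that has a cohomological invariant over $k$ of degree $n$ and height $r$.
\end{thmintro}

\begin{thmintro}[See Theorem~\ref{thm:projective}]
\label{thmintro:projective}
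For all $n \geq 2$ and $r \geq 1$, there is a smooth projective complex variety whose Pardon spectral sequence has a non-zero differential $d_r: E_r^{0,n} \to E_r^{1,n+r}$.
\end{thmintro}

The proof has two ingredients. First, we build a group whose torsors determine a quadratic form of dimension $2^{r+1}$ up to multiplication by norms from an \'etale algebra, over which the form becomes similar to a Pfister form. A transfer argument shows that the standard lift of the second Stiefel--Whitney class is then well defined modulo $I^{r+2}$. Second, we show that {\em every} lift of that class, taken modulo $I^{r+3}$, detects the scalar in a scalar multiple of a generic Pfister form. This step uses Serre's method of restricting to diagonal forms and exploiting symmetry. We pass to projective varieties by degenerating elliptic curves to $\gm$, an idea due to Gabber \cite[Appendix]{CT}.

Simple groups behave better, at least in degree $2$. There we show that Totaro's obstruction is the only one, and we compute it.

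\begin{thmintro}[See Theorem~\ref{thm:simple}]
\label{thmintro:simple}
A non-zero mod $2$ invariant of degree $2$ of a simple complex algebraic group lifts to a Witt invariant, except precisely in the following cases:
\begin{enumerate}[noitemsep,topsep=1pt]
\item $SL_d/\mu_m$, where $m$ is even and $4m \mid d$;
\item $PGSp_{2l}$, where $4 \mid l$;
\item $HSpin_{2l}$, where $4 \mid l$ and $l \geq 8$;
\item $PGO^+_{2l}$, where $l \geq 4$ is even, and either $4 \mid l$ or the invariant is the class of a component of the Clifford algebra.
\end{enumerate}
\end{thmintro}

We do not know whether every height occurs for connected groups. The varieties in Theorem~\ref{thmintro:projective} are not rationally connected, and we do not know whether rationally connected examples exist.

\subsubsection*{Notation/Conventions}
All fields have characteristic different from $2$. We put $\pf{a} = \qf{1,-a}$ and $\pf{a_1,\ldots,a_n} = \prod \pf{a_i}$, and we set $I^n = W$ for $n \leq 0$. Given elements $a_i$ and a set $J$ of indices, $\pf{a_J}$ means $\prod_{i \in J}\pf{a_i}$. If $-1$ is a square in $F$, then $2 = 0$ in $W(F)$. A simple group is a connected semisimple group with connected Dynkin diagram.

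\section{Obstructions to lifting}
Section~\ref{ss:prelim} collects what we need about unramified classes. In Section~\ref{ss:construction} we define the groups and construct the partial lifts. Section~\ref{ss:obstruction} shows that these lifts cannot be improved, which proves Theorem~\ref{thm:groups}. Section~\ref{ss:projective} treats projective varieties, and Section~\ref{ss:simple} treats simple groups.

\subsection{Unramified classes and their heights}
\label{ss:prelim}
In this section $k$ is algebraically closed. For integers $n < m$, write $\M = \I^n/\I^m$ for the quotient of the unramified sheaves attached to $I^n$ and $I^m$ on the category of smooth $k$-schemes, and put $\M_{-j} = \I^{n-j}/\I^{m-j}$. We use the following standard properties of these sheaves (see \cite{MorelMilnor}, \cite[Chapters 2, 3 and 5]{MorelField} and \cite[Chapitre 9]{Fasel}).
\begin{enumerate}[noitemsep,topsep=1pt,label=(M\arabic*)]
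\item If $X$ is smooth and connected, $\M(X)$ is the subgroup of $I^n(k(X))/I^m(k(X))$ killed by the second residue maps at all points of codimension $1$. Pullback is given by specialization and extension of scalars.
\item If $t$ is the coordinate on $\gm$, then $\M(\gm \times X) = \M(X) \oplus \pf{t}\M_{-1}(X)$, and multiplication by $\pf{t}$ is injective on $\M_{-1}(X)$.
\item If $Z \subset X$ is a smooth divisor with equation $t$, the residue defines a map $\partial_t: \M(X \setminus Z) \to \M_{-1}(Z)$, and $\partial_t(\pf{t}\beta) = \beta|_Z$ for $\beta \in \M_{-1}(X)$.
\end{enumerate}
All of this is compatible with changing $m$. For $m = n+1$, the map $e_n$ identifies $\M$ with the unramified cohomology sheaf $\mathscr{H}^n$ with $\Z/2$-coefficients.

\begin{defn}
The {\em height} of a class in $\mathscr{H}^n(X)$ is the supremum of the integers $r \geq 1$ for which it lies in the image of $(\I^n/\I^{n+r})(X)$. The height of a cohomological invariant of degree $n$, over any base field, is defined likewise using invariants with values in $I^n/I^{n+r}$.
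\end{defn}

Filtering the Gersten--Witt complex of $X$ by powers of the fundamental ideal gives the Pardon spectral sequence. We index it so that $E_1^{p,q} = H^p(X,\mathscr{H}^q)$ and $d_r$ has bidegree $(1,r)$. By construction, $E_r^{0,n}$ is the image of $(\I^n/\I^{n+r})(X)$ in $\mathscr{H}^n(X)$. Hence a class has height $r$ if and only if it survives to $E_r$ and is not killed by $d_r$.

\begin{lem}
\label{lem:unramified}
Let $b$ be an invariant of a smooth linear algebraic group $G$ with values in $I^n/I^m$ (or $I^n$), and let $\xi$ be a $G$-torsor over a smooth connected $k$-scheme $X$. The value $b(\xi)$ of $b$ on the generic fiber of $\xi$ is unramified on $X$, and its formation commutes with pullback.
\end{lem}

\begin{proof}
This is the usual specialization argument (compare \cite[\S\S 11--12]{GMS}). The completed local ring at a point $x \in X$ is $k$-isomorphic to $k(x)[[z_1,\ldots,z_c]]$. Since $G$ is smooth, the torsor over this ring is extended from its fiber $\xi_x$. Over the fraction field, $b(\xi)$ is therefore extended from $b(\xi_x)$. So it has no residue when $c = 1$, and it specializes to $b(\xi_x)$ in general.
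\end{proof}

\begin{lem}
\label{lem:rigidity}
Let $Y$ be smooth and connected, and let $\beta \in (\I^n/\I^m)(\gm^d \times Y)$. For $y \in Y(k)$, the restriction $\beta_y$ of $\beta$ to $\gm^d \times \{y\}$ has a unique expression
\[
\beta_y = \sum_{n \leq |J| < m} c_J \pf{t_J}, \qquad c_J \in \Z/2,
\]
where $t_1,\ldots,t_d$ are the coordinates. The coefficients $c_J$ do not depend on $y$.
\end{lem}

\begin{proof}
By (M2), we can write $\beta = \sum_J \pf{t_J}\beta_J$ uniquely with $\beta_J \in \M_{-|J|}(Y)$, and similarly for $\beta_y$. Since $W(k) = \Z/2$, the group $\M_{-j}(k)$ vanishes unless $n \leq j < m$. In that range, the value of $\beta_J$ at $y$ is its rank modulo $2$, which is constant on $Y$.
\end{proof}

\subsection{A quadratic form defined up to norms}
\label{ss:construction}
Now let $k$ be arbitrary. Fix an integer $s \geq 2$, and set $V = \{0,1\}^s$ and $N = 2^s$. Let $\Sigma$ be the symmetric group of the set $V$, let $D = \mu_2^V$, and let $B = D \rtimes \Sigma$ be the group of signed permutation matrices. It preserves the form $\sum_{v \in V} x_v^2$. Adjoining the scalar matrices in $\mu_4$ gives a group of similitudes $\widetilde B = \mu_4 \cdot B$, with multiplier
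\[
\theta: \widetilde B \longrightarrow \mu_2, \qquad \theta(\zeta g) = \zeta^2 \quad (\zeta \in \mu_4,\ g \in B).
\]
Put $\Gamma = \widetilde B/\mu_4 = B/\{\pm 1\}$.

Define $\iota: \gm^s \to \gm^V$ by $\iota(t) = (t^v)_{v \in V}$, where $t^v = \prod t_i^{v_i}$, and let $H = \iota(\mu_2^s) \subset D$. The coordinate of $\iota(t)$ at $v = 0$ is $1$, so $H$ injects into $\Gamma$. Let $\Omega$ be the finite $\Gamma$-set $\Gamma/H$, with base point $o$, and let $\nu: \mu_2^\Omega \to \mu_2$ be the product of the coordinates. Our group is
\begin{equation}
\label{eq:group}
G = \{ (p,g) \in \mu_2^\Omega \rtimes \widetilde B \;:\; \nu(p) = \theta(g) \}.
\end{equation}
It is a finite \'etale group scheme, and it is constant if $-1$ is a square in $k$. We regard $B$ as a subgroup of $G$ by $g \mapsto (1,g)$.

Let $\xi$ be a $G$-torsor over a field $F \supset k$, represented by a Galois cocycle $(p_\sigma,g_\sigma)$, and let $F_{\mathrm{sep}}$ be a separable closure. We twist three objects by this cocycle.
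\begin{itemize}[noitemsep,topsep=1pt]
\item The fixed points of $x \mapsto g_\sigma\sigma(x)$ on $F_{\mathrm{sep}}^\Omega$ form an \'etale $F$-algebra $E$.
\item The fixed points of $x \mapsto p_\sigma \cdot g_\sigma\sigma(x)$ on $F_{\mathrm{sep}}^\Omega$ form a free $E$-module $L$ of rank $1$.
\item The fixed points of $x \mapsto g_\sigma\sigma(x)$ on $F_{\mathrm{sep}}^V$ form an $F$-vector space of dimension $N$.
\end{itemize}
Choose a generator $\ell$ of $L$, and put $\lambda = \prod_{\omega \in \Omega} \ell_\omega \in F_{\mathrm{sep}}^\times$. Then $\sigma(\lambda) = \nu(p_\sigma)\lambda = \theta(g_\sigma)\lambda$. Consequently $\lambda^{-1}\sum x_v^2$ descends to a quadratic form $q_{\xi,\ell}$ on the third space. Replacing $\ell$ by $u\ell$, with $u \in E^\times$, multiplies this form by $N_{E/F}(u)^{-1}$. Thus $\xi$ determines a quadratic form up to isometry and multiplication by norms from $E$, compatibly with field extensions.

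\begin{lem}
\label{lem:pfister}
Over each field factor $E'$ of $E$, the form $q_{\xi,\ell}$ is similar to an $s$-fold Pfister form.
\end{lem}

\begin{proof}
The similarity class of the form depends only on the class of the cocycle $g_\sigma$. Over $E'$, the twist of $\Omega = \Gamma/H$ has a rational point. We may therefore assume that $g_\sigma = \zeta_\sigma h_\sigma$ takes values in the preimage $\mu_4 \times H$ of $H$. By Hilbert's Theorem 90, the scalars $\zeta_\sigma$ do not affect the similarity class. If $h_\sigma$ corresponds to the square classes $b_1,\ldots,b_s$, the twisted form is $\perp_{v}\qf{b^v} = \prod_i \qf{1,b_i}$.
\end{proof}

\begin{lem}
\label{lem:norm}
Let $E'/F$ be a finite separable field extension, and let $x \in W(F)$ satisfy $x_{E'} \in I^s(E')$. Then $\pf{N_{E'/F}(u)}\,x \in I^{s+1}(F)$ for every $u \in E'^\times$.
\end{lem}

\begin{proof}
Since $\pf{cc'} = \pf{c} + \qf{c}\pf{c'}$, the elements $c$ with $\pf{c}x \in I^{s+1}(F)$ form a subgroup of $F^\times$. The group $E'^\times$ is generated by primitive elements of $E'/F$: for infinite $F$ these form a dense open set, and for finite $F$ the group is cyclic. So we may assume $E' = F(u)$.

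Let $\phi: E' \to F$ be the linear form with $\phi(1) = 1$ and $\phi(u^i) = 0$ for $0 < i < [E':F]$. Scharlau's formula gives $\phi_*\pf{u} = \pf{N_{E'/F}(u)}$ \cite[Chapter VII, \S 2]{Lam}. By the projection formula, $\pf{N_{E'/F}(u)}\,x = \phi_*(\pf{u}\,x_{E'})$. Finally, $\phi_*$ maps $I^{s+1}(E')$ into $I^{s+1}(F)$ by a theorem of Arason \cite{Arason}.
\end{proof}

For a diagonal form $q = \qf{a_1,\ldots,a_N}$, put $P_d(q) = \sum_{|J| = d}\pf{a_J} \in I^d$. This is the standard lift of the Stiefel--Whitney class $w_d(q)$ (see \cite{GarrelWitt}). Expanding the products gives $P_2(q) = \binom{N}{2} - (N-1)q + \lambda^2 q$, where $\lambda^2 q$ is the second exterior power. Hence $P_2(q)$ depends only on the isometry class of $q$, and
\begin{equation}
\label{eq:scaling}
P_2(cq) - P_2(q) = (N-1)\pf{c}\,q.
\end{equation}

\begin{prop}
\label{prop:lift}
The class $b(\xi)$ of $P_2(q_{\xi,\ell})$ in $I^2(F)/I^{s+1}(F)$ does not depend on $\ell$. Thus $b$ is an invariant of $G$ with values in $I^2/I^{s+1}$, and it lifts a cohomological invariant $a(\xi) = w_2(q_{\xi,\ell})$.
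\end{prop}

\begin{proof}
We may change $\ell$ in one factor $E'$ of $E$ at a time. Such a change multiplies the form by a norm from $E'$. By \eqref{eq:scaling} and Lemmas~\ref{lem:pfister} and \ref{lem:norm}, it alters $P_2$ by an element of $I^{s+1}(F)$.
\end{proof}

\subsection{Invariants of every height}
\label{ss:obstruction}
We keep the notation of Section~\ref{ss:construction}. The reason that $a$ lifts no further is the following computation.

\begin{lem}
\label{lem:Pd}
Suppose $-1$ is a square in $F$. Let $c,b_1,\ldots,b_s \in F^\times$, let $\pi = \pf{b_1,\ldots,b_s}$, and let $q = \perp_{v \in V}\qf{cb^v}$. Then $P_2(q) = \qf{c}\pi$, and $P_d(q) = 0$ for $d \geq 3$.
\end{lem}

\begin{proof}
The polynomial $P_T(q) = \sum_d P_d(q)T^d = \prod_v(1 + \pf{cb^v}T)$ is multiplicative in $q$. We claim that it equals $1 + \qf{c}\pi\,(T + T^2)$.

Suppose first that $s = 2$. Since $2 = 0$ in $W(F)$, we have $P_1(q) = q$ and $\lambda^2q = 2\qf{b_1,b_2,b_1b_2} = 0$, so $P_2(q) = q$. The relations $\pf{x,y} = \pf{x,xy}$ and $\pf{x,x} = 0$ hold in $W(F)$. They show that each of the four terms of $P_3(q)$ equals $\pf{c,b_1,b_2}$, and that $P_4(q) = 0$. This proves the claim for $s = 2$.

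In general, $q$ is an orthogonal sum of forms $\qf{c_j}\pf{b_1,b_2}$. As $\pf{b_1,b_2}^2 = 0$, all cross terms vanish in the product of the corresponding polynomials, and the claim follows.
\end{proof}

Assume for the moment that $k$ is algebraically closed. Choose a smooth connected quasi-projective variety $Y$ with a free action of $\Sigma$, for example the set of points of ${\mathbb A}^V$ with distinct coordinates. Let $G$ act on $\widetilde U = \gm^V \times \gm^\Omega \times Y$ by
\begin{equation}
\label{eq:action}
(p,g) \cdot (x,w,y) = \bigl(gx,\; p \cdot (gw)^{\nu(p)},\; gy\bigr).
\end{equation}
Here $g$ acts on $x$ as a monomial matrix, on $w$ through $\Gamma$ by permuting coordinates, and on $y$ through $\Sigma$. The exponent $\nu(p)$ is read as the integer $\pm 1$. This is an action because inversion commutes with translation by points of order $2$.

The action is free. Indeed, suppose $(p,g)$ fixes $(x,w,y)$. Since $gy = y$, the matrix $g$ is diagonal, and then $gx = x$ forces $g = 1$. Hence $\nu(p) = 1$, and $pw = w$ gives $p = 1$. Write $\xi$ for the resulting torsor over $U = \widetilde U/G$.

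\begin{prop}
\label{prop:obstruction}
The class $a(\xi) \in \mathscr{H}^2(U)$ does not lift to $(\I^2/\I^{s+2})(U)$.
\end{prop}

\begin{proof}
Suppose $\beta$ is a lift. We first restrict it to diagonal forms. The subvariety $\gm^V \times \{1\} \times Y$ of $\widetilde U$ is stable under $B$. Dividing by $D$, and using the coordinates $a_v = x_v^2$ on the quotient, we obtain a morphism
\[
f: \gm^V \times Y \longrightarrow U
\]
that is invariant under the diagonal action of $\Sigma$. Fix $y \in Y(k)$. By Lemma~\ref{lem:rigidity}, the class $(f^*\beta)_y = \sum c_J\pf{a_J}$ does not depend on $y$. It is therefore invariant under permutations of the $a_v$, which means that $c_J$ depends only on $|J|$. Thus
\begin{equation}
\label{eq:symmetric}
(f^*\beta)_y = \sum_{d=2}^{s+1} c_d\,P_d\bigl(\perp_v\qf{a_v}\bigr).
\end{equation}
The torsor $f^*\xi$ is induced from the $D$-torsor $x_v^2 = a_v$. Taking $\ell = 1$, its quadratic form is $\perp_v\qf{a_v}$. By Lemma~\ref{lem:unramified}, $f^*a(\xi)$ is $w_2$ of this form, so $c_2 = 1$.

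Next we restrict to multiples of Pfister forms. For $u \in \gm$, let $w(u) \in \gm^\Omega$ have coordinate $u$ at $o$ and $1$ elsewhere. This point is fixed by the subgroup $\{\pm 1\} \times H$ of $B$. Hence the image in $U$ of $(z\,\iota(t),w(u),y)$ depends only on $c = z^2$, on $b_i = t_i^2$ and on $u$. We obtain a morphism
\[
h: \gm^{1+s} \times \gm \longrightarrow U, \qquad (c,b_1,\ldots,b_s,u) \longmapsto [\,z\,\iota(t),\,w(u),\,y\,].
\]
We compare the classes $(h^*\beta)_u$ for two values of $u$.

For $u = 1$, the map $h$ is obtained from $f$ by substituting $a_v = cb^v$. By \eqref{eq:symmetric} and Lemma~\ref{lem:Pd},
\[
(h^*\beta)_1 = \qf{c}\pf{b_1,\ldots,b_s} = \pf{b_1,\ldots,b_s} + \pf{c,b_1,\ldots,b_s}.
\]
The last term has degree $s+1$, so it is one of the basis elements of Lemma~\ref{lem:rigidity} for $\I^2/\I^{s+2}$.

Now take $u = i$, a square root of $-1$. The pair consisting of $w(-1) \in \mu_2^\Omega$ and the scalar matrix $i$ belongs to $G$. By \eqref{eq:action}, it sends $(x,w(i),y)$ to $(ix,w(-i^{-1}),y) = (ix,w(i),y)$. So the restriction of $h$ to $u = i$ is invariant under $c \mapsto -c$, and it factors through $(c,b) \mapsto (c^2,b)$. Since $\pf{c^2} = 0$, the expansion of $(h^*\beta)_i$ has no term involving $c$. Thus $(h^*\beta)_i \neq (h^*\beta)_1$, which contradicts Lemma~\ref{lem:rigidity}.
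\end{proof}

For $n \geq 2$, put $G_n = G \times \mu_2^{n-2}$. A $G_n$-torsor is a $G$-torsor $\xi$ together with square classes $t_1,\ldots,t_{n-2}$. Set
\[
a_n = a(\xi) \cup (t_1) \cup \cdots \cup (t_{n-2}).
\]
The variety $U_n = U \times \gm^{n-2}$ carries an evident $G_n$-torsor $\xi_n$.

\begin{lem}
\label{lem:alldegrees}
Put $r = s-1$. Over any field, the invariant $a_n$ lifts to $I^n/I^{n+r}$. Over an algebraically closed field, $a_n(\xi_n) \in \mathscr{H}^n(U_n)$ has height $r$.
\end{lem}

\begin{proof}
The first lift is $b(\xi)\pf{t_1,\ldots,t_{n-2}}$, with $b$ as in Proposition~\ref{prop:lift}. By Lemma~\ref{lem:unramified}, $a_n(\xi_n)$ has height at least $r$. Suppose it lifted to $(\I^n/\I^{n+r+1})(U_n)$. The coefficient of $\pf{t_1,\ldots,t_{n-2}}$ in the decomposition (M2) would then lift $a(\xi)$ to $(\I^2/\I^{s+2})(U)$, contrary to Proposition~\ref{prop:obstruction}.
\end{proof}

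\begin{thm}
\label{thm:groups}
Let $k$ be a field, and let $n \geq 2$ and $r \geq 1$. There is a finite \'etale $k$-group scheme of $2$-power order with a cohomological invariant of degree $n$ and height $r$. If $-1$ is a square in $k$, the group can be taken to be constant.
\end{thm}

\begin{proof}
Take $s = r+1$, and let $G' \subset G_n$ be the preimage of a Sylow $2$-subgroup of $\Sigma$. It has $2$-power order and odd index. By Lemma~\ref{lem:alldegrees}, the restriction $a'$ of $a_n$ to $G'$ has height at least $r$.

Suppose $a'$ lifts to $I^n/I^{n+r+1}$. It still does so after extending $k$, so we may assume $k$ is algebraically closed. Let $U' \to U_n$ be the quotient of the torsor $\xi_n$ by $G'$; this is a connected \'etale cover of odd degree. By Lemma~\ref{lem:unramified}, the pullback of $a_n(\xi_n)$ to $U'$ lifts to a class $\beta' \in (\I^n/\I^{n+r+1})(U')$.

Apply to $\beta'$ the transfer defined by the trace of $k(U')/k(U_n)$. This transfer preserves the powers of $I$ and induces corestriction on Galois cohomology \cite{Arason}. It preserves unramified classes because the cover is \'etale. As the degree is odd, we obtain a lift of $a_n(\xi_n)$ to $(\I^n/\I^{n+r+1})(U_n)$. This contradicts Lemma~\ref{lem:alldegrees}.
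\end{proof}

\begin{rem}
The bound $n \geq 2$ is necessary: an invariant of degree $1$ takes values in $F^\times/F^{\times 2}$, and $c \mapsto \pf{c}$ lifts it to $I(F)$.
\end{rem}

\subsection{Projective varieties}
\label{ss:projective}
The action \eqref{eq:action} uses only permutations of coordinates, inversion, and translation by points of order dividing $4$. It therefore makes sense when $\gm$ is replaced by an elliptic curve with a chosen point of order $4$.

\begin{thm}
\label{thm:projective}
For all $n \geq 2$ and $r \geq 1$, there are a smooth connected projective complex variety $X$ and a class in $\mathscr{H}^n(X)$ of height $r$. In particular, the differential $d_r: E_r^{0,n} \to E_r^{1,n+r}$ of the Pardon spectral sequence of $X$ is non-zero.
\end{thm}

\begin{proof}
Take $k = \cplx$ and $s = r+1$. Since $\Sigma$ is a quotient of a surface group, we may take for $Y$ a smooth connected projective curve with a free $\Sigma$-action.

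Let $\mathscr{E} \to S$ be the smooth locus of a family of Weierstrass cubics over a smooth affine curve, with nodal fiber over a point $0$ and smooth fibers elsewhere. It is a group scheme with $\mathscr{E}_0 = \gm$. The scheme $\mathscr{E}[4]$ is \'etale over $S$. After replacing $S$ by an \'etale neighborhood of $0$, the subgroup $\mu_4 \subset \mathscr{E}_0$ therefore extends to a constant subgroup of $\mathscr{E}$.

Let $G_n$ act on $\mathscr{E}^V \times_S \mathscr{E}^\Omega \times_S \mathscr{E}^{n-2} \times Y$, where $G$ acts by \eqref{eq:action} and $\mu_2^{n-2}$ acts by translation on $\mathscr{E}^{n-2}$. The action is free, by the same argument as before. The quotient $\mathscr{X}$ is smooth over $S$, and its fiber over $0$ is $U_n$, with the torsor $\xi_n$. Evaluating $a_n$ gives a class $\alpha \in \mathscr{H}^n(\mathscr{X})$ that restricts to $a_n(\xi_n)$.

Let $X$ be the geometric generic fiber of $\mathscr{X} \to S$. It is smooth, connected and projective over an algebraic closure of $\cplx(S)$, a field isomorphic to $\cplx$. By Lemmas~\ref{lem:unramified} and \ref{lem:alldegrees}, the class $\alpha|_X$ has height at least $r$.

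Suppose that $\alpha|_X$ has a lift $\beta \in (\I^n/\I^{n+r+1})(X)$. Over some finite extension of $\cplx(S)$, the class $\beta$ is defined, lifts $\alpha$, and has no residues. Replace $S$ by its normalization in this extension and choose a point above $0$; this does not change the special fiber. After shrinking $S$, we may assume that $0$ is cut out by a function $t$ and that $\beta$ is unramified on $\mathscr{X} \setminus U_n$. By (M3),
\[
\partial_t(\pf{t}\beta) \in (\I^n/\I^{n+r+1})(U_n),
\]
and the image of this class in $\mathscr{H}^n(U_n)$ is $\partial_t((t) \cup \alpha) = a_n(\xi_n)$. This contradicts Lemma~\ref{lem:alldegrees}.
\end{proof}

\begin{rem}
Let $\beta \in (\I^n/\I^{n+r})(X)$ lift a class of height $r$. Its boundary in $H^1(X,\I^{n+r})$ vanishes in $H^1(X,\I^n)$ but not in $H^1(X,\I^{n+1})$. The inclusions $\I^{j+1} \subset \I^j$ give the action of the motivic Hopf map $\eta$. So the $\I^*$-cohomology of smooth projective complex varieties contains $\eta$-torsion of every order.
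\end{rem}

\subsection{Invariants of degree $2$ of simple groups}
\label{ss:simple}
In this section, $G$ is a semisimple group over $\cplx$. Let $\Lambda$ be the cocharacter lattice of a maximal torus, so that $\pi_1(G)$ is the quotient of $\Lambda$ by the coroot lattice. A homomorphism $\chi: \pi_1(G) \to \Z/2$ defines a central extension of $G$ by $\mu_2$, whose connecting map is an invariant $a_\chi$ of degree $2$. By \cite[Theorem 2.4]{BM}, every mod $2$ invariant of degree $2$ equals $a_\chi$ for a unique $\chi$.

For a virtual representation $\rho$ with weights $\mu$, counted with multiplicity, put
\[
Q_\rho(x) = \tfrac12\sum_\mu \mu(x)^2 \qquad (x \in \Lambda).
\]
This is an integer, because the weights sum to zero. The second part of the next lemma adapts to unramified classes Totaro's idea of comparing $w_2^2$ with algebraic cycles \cite{TotaroWitt}.

\begin{lem}
\label{lem:criterion}
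\begin{enumerate}[noitemsep,topsep=1pt]
\item If $\rho$ is an orthogonal representation, then $Q_\rho$ modulo $2$ is a homomorphism $\chi: \pi_1(G) \to \Z/2$, and $a_\chi$ lifts to $I^2$.
\item If $a_\chi$ lifts to $I^2$, then $\chi \equiv Q_\rho \pmod 2$ for some virtual representation $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
For Point (1), the image of $x$ in $\pi_1(SO) = \Z/2$ is the sum of the positive numbers $\mu(x)$, which is congruent to $Q_\rho(x)$. So the extension defined by $\chi$ is the pullback of the spin cover. If $q$ is the invariant form and $q_\xi$ is its twist, then $\xi \mapsto q_\xi - q$ lifts $a_\chi$.

For Point (2), let $U$ be the quotient by $G$ of an open subset of a representation on which $G$ acts freely and whose complement has codimension at least $3$. Evaluate a lift of $a_\chi$ on the generic torsor, and represent the result by a quadratic form over $\cplx(U)$. By Lemma~\ref{lem:unramified}, this form has a unimodular lattice at every point of codimension $1$. We may choose these lattices to come from a single basis at all but finitely many points. They then define a reflexive sheaf, and hence a quadratic bundle $\mathscr{V}$ on an open subset $U' \subset U$ whose complement has codimension at least $3$.

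The variety $U'$ has the same cohomology as $BG$ in degrees $\leq 4$ and the same Chow groups in codimensions $\leq 2$. In particular $H^1(U',\Z/2) = 0$ and $\operatorname{Pic}(U') = 0$, so $H^2(U',\Z/2)$ injects into $\Br(\cplx(U))$. It follows that $w_2(\mathscr{V})$ is the class $u_\chi$ of the central extension. Topologically, $\mathscr{V}$ is the complexification of a real bundle, so $c_2(\mathscr{V}) \equiv u_\chi^2 \pmod 2$.

The group $CH^2(BG)$ is generated by Chern classes of representations \cite[\S 3]{TotaroChow}, and first Chern classes vanish. Hence $c_2(\mathscr{V}) = c_2(\rho)$ for a virtual representation $\rho$. Pulling the congruence back along a cocharacter $x$ gives $Q_\rho(x) \equiv \chi(x)^2 = \chi(x)$.
\end{proof}

\begin{lem}
\label{lem:primary}
Let $m \mid d$, and write $d = d_2d'$ and $m = m_2m'$, where $d_2,m_2$ are powers of $2$ and $d',m'$ are odd. For every field $F \supset \cplx$, the tensor product induces a bijection
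\[
H^1(F,SL_{d_2}/\mu_{m_2}) \times H^1(F,SL_{d'}/\mu_{m'}) \longrightarrow H^1(F,SL_d/\mu_m).
\]
\end{lem}

\begin{proof}
The group $SL_d/\mu_m$ is the kernel of the determinant on $GL_d/\mu_m$. Torsors under the latter group are classified by central simple algebras $A$ of degree $d$ and exponent dividing $m$. The $SL_d/\mu_m$-torsors above $A$ thus form a principal homogeneous set under
\[
C(A) = F^\times/F^{\times d/m}\Nrd(A^\times).
\]
Write $A = A_2 \otimes A'$ for the decomposition into $2$-primary and odd parts. Since $\Nrd(A^\times) = \Nrd(A_2^\times) \cap \Nrd(A'^\times)$, we have $C(A) = C(A_2) \times C(A')$. The tensor product of torsors is equivariant for the map $(x,y) \mapsto (x^{d'},y^{d_2})$, which is an automorphism of this group.
\end{proof}

\begin{thm}
\label{thm:simple}
Let $G$ be a simple group over $\cplx$, and let $\chi \neq 0$. The invariant $a_\chi$ fails to lift to $I^2$ exactly in the cases listed in Theorem~\ref{thmintro:simple}. These are exactly the cases in which the condition of Lemma~\ref{lem:criterion}(2) fails.
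\end{thm}

\begin{proof}
We go through the simple groups whose fundamental group has even order. Every $Q_\rho$ is an integral combination of the forms $Q_\lambda = \frac12\sum\mu^2$, where $\mu$ runs over the Weyl orbit of a character $\lambda$ of the maximal torus.

For special orthogonal groups, the standard representation gives a lift. For the adjoint group of type $E_7$, the adjoint representation gives one, since its form $Q$ takes the value $27$ on a minuscule coweight.

Now let $G = SL_d/\mu_m$ with $m$ even. The group $\pi_1(G)$ is generated by the cocharacter $x$ with $d/m$ coordinates equal to $1 - 1/m$ and the others equal to $-1/m$. We have $|x|^2 = d(m-1)/m^2$. Represent a character by $\lambda \in \Z^d$, with $\delta = \sum\lambda_i$ divisible by $m$. If $C$ is the size of its orbit, then $Q_\lambda = n_\lambda|\cdot|^2/2$ for an integer $n_\lambda$, and taking traces gives
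\[
(d-1)\,n_\lambda = C\sum\lambda_i^2 - \frac{C\delta}{d}\,\delta.
\]
If a value occurs $e$ times among the $\lambda_i$, then $Ce/d$ is a multinomial coefficient, hence an integer. Therefore $d$ divides both $C\sum\lambda_i^2$ and $C\delta$. It follows that $m \mid n_\lambda$, so $Q_\lambda(x)$ is an integral multiple of $d(m-1)/2m$. If $4m \mid d$, this number is even and $a_\chi$ does not lift.

If $d/m$ is odd, the adjoint representation has $Q(x) = d^2(m-1)/m^2$, which is odd, so $a_\chi$ lifts. Suppose finally that $d/m \equiv 2 \pmod 4$. The invariant is $(m/2)[A]$, which depends only on the $2$-primary part of $A$. By Lemma~\ref{lem:primary}, we may assume that $m$ is a power of $2$ and $d = 2m$. The representation $\bigwedge^m\cplx^{2m}$ is orthogonal, and
\[
Q(x) = \binom{2m-2}{m-1}\frac{m-1}{m}.
\]
By Kummer's theorem, the largest power of $2$ dividing the binomial coefficient is $m$. So $Q(x)$ is odd and $a_\chi$ lifts.

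The remaining groups are $PGSp_{2l}$, $HSpin_{2l}$ and $PGO^+_{2l}$. Use the standard coordinates, with first basis vector $e_1$, and put $h = (\frac12,\ldots,\frac12)$; for $HSpin_{2l}$, choose them so that $h \in \Lambda$. The exterior and symmetric squares of the vector representation are orthogonal representations of the adjoint group. They satisfy
\[
Q(h) = l(l \mp 1)/2, \qquad Q(e_1) = 2l \mp 2.
\]
If $4 \nmid l$, one of the two values $Q(h)$ is odd, so the Brauer class of the underlying algebra of degree $2l$ lifts. This is the only non-zero invariant $a_\chi$, except for $PGO^+_{2l}$ with $l$ even. That group has two more, the classes of the components of the Clifford algebra, and these satisfy $\chi(e_1) = 1$. The group $HSpin_8$ is isomorphic to $SO_8$ and has been treated already.

For $PGSp_{2l}$, the vector $e_1$ is a coroot. So $Q_\rho \equiv \chi$ forces $Q_\rho(e_1)$ to be even. If $4 \mid l$, then $Q_\rho(h) = Q_\rho(e_1)\,l/4$ is even too, and $a_\chi$ does not lift.

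In type $D_l$ with $l \geq 4$, we claim that $Q_\lambda(e_1)$ is even if $\lambda$ is in the root lattice, and also if $\lambda$ is half-integral and $l \geq 6$. Indeed, $Q_\lambda(e_1)$ is the sum of $\mu_1^2$ over the elements $\mu$ of the orbit with $\mu_1 > 0$. The $2$-group of even sign changes of the last $l-1$ coordinates acts on these elements. For $\lambda$ in the root lattice, a fixed point has the form $\mu_1e_1$ with $\mu_1$ even, and all other orbits have even size. For half-integral $\lambda$, all orbits have size $2^{l-2}$, so the sum is divisible by $2^{l-4}$. This proves the claim.

Hence $Q_\rho(e_1)$ is even for every virtual representation of $PGO^+_{2l}$ with $l \geq 4$, or of $HSpin_{2l}$ with $l \geq 6$. This rules out lifts of the two Clifford classes. If $4 \mid l$, then $Q_\rho(h) = Q_\rho(e_1)\,l/4$ is even as well, which rules out the remaining cases.
\end{proof}

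\begin{rem}
For $SL_4/\mu_2 = SO_6$, the lift is an Albert form of a biquaternion algebra. The case of $SL_8/\mu_2$ shows that nothing similar exists in degree $8$. There is no natural way to attach to an algebra of degree $8$ and exponent $2$ a form in $I^2$ with the same Brauer class, even after choosing a lift of the algebra to an $SL_8/\mu_2$-torsor.
\end{rem}

\begin{footnotesize}
\begin{thebibliography}{GMS03}

\bibitem[Ara75]{Arason}
J.~Kr. Arason.
\newblock Cohomologische Invarianten quadratischer Formen.
\newblock {\em J. Algebra}, 36:448--491, 1975.

\bibitem[Aue12]{Auel}
A.~Auel.
\newblock Remarks on the Milnor conjecture over schemes.
\newblock In {\em Galois--Teichm\"uller theory and arithmetic geometry}, volume 63 of {\em Adv. Stud. Pure Math.}, pages 1--30. Math. Soc. Japan, 2012.

\bibitem[BM13]{BM}
S.~Blinstein and A.~Merkurjev.
\newblock Cohomological invariants of algebraic tori.
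\newblock {\em Algebra Number Theory}, 7:1643--1684, 2013.

\bibitem[CT02]{CT}
J.-L. Colliot-Th\'el\`ene.
\newblock Exposant et indice d'alg\`ebres simples centrales non ramifi\'ees.
\newblock With an appendix by O.~Gabber.
\newblock {\em Enseign. Math. (2)}, 48:127--146, 2002.

\bibitem[Fas08]{Fasel}
J.~Fasel.
\newblock Groupes de Chow--Witt.
\newblock {\em M\'em. Soc. Math. Fr. (N.S.)}, 113, 2008.

\bibitem[Gar20]{GarrelWitt}
N.~Garrel.
\newblock Witt and cohomological invariants of Witt classes.
\newblock {\em Ann. K-Theory}, 5:213--248, 2020.

\bibitem[Gar23]{GarrelEven}
N.~Garrel.
\newblock Even Stiefel--Whitney invariants for anti-hermitian quaternionic forms.
\newblock 2023. Available at \url{https://arxiv.org/abs/2304.07807}.

\bibitem[GMS03]{GMS}
S.~Garibaldi, A.~Merkurjev, and J.-P. Serre.
\newblock {\em Cohomological invariants in Galois cohomology}, volume 28 of {\em University Lecture Series}.
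\newblock Amer. Math. Soc., 2003.

\bibitem[Lam05]{Lam}
T.~Y. Lam.
\newblock {\em Introduction to quadratic forms over fields}, volume 67 of {\em Graduate Studies in Mathematics}.
\newblock Amer. Math. Soc., 2005.

\bibitem[Mor05]{MorelMilnor}
F.~Morel.
\newblock Milnor's conjecture on quadratic forms and mod $2$ motivic complexes.
\newblock {\em Rend. Sem. Mat. Univ. Padova}, 114:63--101, 2005.

\bibitem[Mor12]{MorelField}
F.~Morel.
\newblock {\em ${\mathbb A}^1$-algebraic topology over a field}, volume 2052 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 2012.

\bibitem[OVV07]{OVV}
D.~Orlov, A.~Vishik, and V.~Voevodsky.
\newblock An exact sequence for $K^M_*/2$ with applications to quadratic forms.
\newblock {\em Ann. of Math. (2)}, 165:1--13, 2007.

\bibitem[PS92]{PS}
R.~Parimala and R.~Sridharan.
\newblock Graded Witt ring and unramified cohomology.
\newblock {\em K-Theory}, 6:29--44, 1992.

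\bibitem[Tot99]{TotaroChow}
B.~Totaro.
\newblock The Chow ring of a classifying space.
\newblock In {\em Algebraic K-theory (Seattle, 1997)}, volume 67 of {\em Proc. Sympos. Pure Math.}, pages 249--281. Amer. Math. Soc., 1999.

\bibitem[Tot03]{TotaroWitt}
B.~Totaro.
\newblock Non-injectivity of the map from the Witt group of a variety to the Witt group of its function field.
\newblock {\em J. Inst. Math. Jussieu}, 2:483--493, 2003.

\bibitem[Voe03]{Voevodsky}
V.~Voevodsky.
\newblock Motivic cohomology with ${\mathbf Z}/2$-coefficients.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 98:59--104, 2003.

\end{thebibliography}
\end{footnotesize}
\end{document}
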